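\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\A}{\mathbb{A}}
\newcommand{\G}{\mathbb{G}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Sm}{\mathbf{Sm}}
\newcommand{\Cor}{\mathbf{Cor}}
\newcommand{\PST}{\mathbf{PST}}
\newcommand{\MCor}{\mathbf{MCor}}
\newcommand{\MPST}{\mathbf{MPST}}
\newcommand{\CI}{\mathbf{CI}}
\newcommand{\RSC}{\mathbf{RSC}}
\newcommand{\HI}{\mathbf{HI}}
\newcommand{\Ztr}{\Z_{\mathrm{tr}}}
\newcommand{\bcube}{{\overline{\square}}}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\te}{\otimes}
\newcommand{\ten}[1]{\overset{#1}{\otimes}}
\newcommand{\surj}{\twoheadrightarrow}
\newcommand{\iso}{\xrightarrow{\simeq}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Spec}{Spec}
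\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\dv}{div}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{para}[prop]{}
\numberwithin{equation}{prop}

\begin{document}

\title[A parity argument for tensor products]{A parity argument for tensor products\\ of modulus presheaves with transfers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
R\"ulling, Sugiyama and Yamazaki expressed the absolute K\"ahler differentials and the first infinitesimal neighborhood of the diagonal as tensor products of additive and multiplicative groups. We give one short proof of both presentations, valid in every characteristic different from two. The relations and trace formulas which go beyond multilinearity and the projection formula all come from one lemma on the involution $t\mapsto -t$ of the projective line. We also give direct proofs of the companion results on canonical lifts of reciprocity presheaves.
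\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In \cite{RSY}, R\"ulling, Sugiyama and Yamazaki showed that differential forms arise from $\G_a$ and $\G_m$ by a tensor construction, much as Milnor $K$-theory arises from $\G_m$ alone. The purpose of this note is to simplify the proofs of their two main theorems. We begin with the statements.

\begin{para}
Let $k$ be a perfect field. For a modulus presheaf with transfers $F$, let $h_0^\bcube(F)$ be its maximal cube-invariant quotient, and let $h_0(F)=\omega_!h_0^\bcube(F)$ be the associated presheaf with transfers (see \ref{para:MPST}). Put
\[\G_a^M=(\P^1,2(\infty)),\qquad \G_m^M=(\P^1,(0)+(\infty)),\]
and $\G_*^\#=\Ker(h_0^\bcube(\G_*^M)\to\Z)$ for $*\in\{a,m\}$.
\end{para}

\begin{thm}\label{thm1}
Assume $\ch(k)\neq2$, and let $R$ be a regular local $k$-algebra. There are natural isomorphisms
\begin{enumerate}[label=(\arabic*)]
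\item $h_0(\G_a^\#\te\G_a^\#)(R)\cong(R\te_\Z R)/I_R^2$, where $I_R=\Ker(R\te_\Z R\to R)$;
\item $h_0(\G_a^\#\te(\G_m^\#)^{\te n})(R)\cong\Omega^n_{R/\Z}$, for all $n\ge0$.
\end{enumerate}
\end{thm}

This is \cite[Theorem 1.4]{RSY}, where (2) is stated for $\ch(k)\neq2,3,5$. The next result is \cite[Theorem 1.6]{RSY}. It concerns the canonical cube-invariant lift $\wt F=\omega^{\CI}F$ of a reciprocity presheaf $F$.

\begin{thm}\label{thm2}
Let $R$ be a regular local $k$-algebra. There are natural isomorphisms
\begin{enumerate}[label=(\arabic*)]
\item $h_0(\wt{F_1}\te\cdots\te\wt{F_n})(R)\cong(F_1\ten{\HI}\cdots\ten{\HI}F_n)(R)$, if the $F_i$ are $\A^1$-invariant presheaves with transfers;
\item $h_0(\wt{\G_a}\te\wt{\G_a})(R)\cong(R\te_\Z R)/I_R^2$, if $\ch(k)=0$;
\item $h_0(\wt{\G_a}\te\wt{\G_m}^{\te n})(R)\cong\Omega^n_{R/\Z}$, if $\ch(k)=0$.
\end{enumerate}
\end{thm}

In both theorems the maps come from morphisms of presheaves with transfers. Hence they also identify the associated Nisnevich sheaves with transfers.

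\begin{para}
We describe the earlier proofs. The proof of Theorem \ref{thm1} in \cite{RSY} starts from a presentation of arbitrary tensor products by generators and relations \cite[Proposition 4.6, Theorem 4.9]{RSY}. The required identities are then extracted from five specially chosen rational functions and a comparison with Milnor $K$-theory \cite[Propositions 5.6, 5.13, 5.18]{RSY}. That proof also uses residues over imperfect fields, formulas for inseparable traces of forms, and S.~Saito's sheafification theorem \cite{SaS}. Theorem \ref{thm2} is deduced from a universal property \cite[Theorem 4.17]{RSY}, which rests on the theory of motivic conductors \cite{RS}.

The characteristics $3$ and $5$ are not new. Koizumi \cite{Koi1} obtained the missing relation there from logarithmic blow-up invariance. Hiranouchi and Sugiyama \cite{HS} recently obtained it from another explicit function and a case distinction, keeping the rest of the proof in \cite{RSY}; they go on to treat any number of additive factors. Koizumi and Miyazaki \cite{KoM} proved an analogue for the de Rham--Witt complex, using other lifts defined by $\mathbb{Q}$-divisors.
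\end{para}

\begin{para}
Our proof rests on the following observation (Lemma \ref{lem:parity}). Consider a section over $\P^1\setminus\{0,\infty\}$ of a presheaf with transfers on which $2$ is invertible.
\begin{itemize}
\item If it is \emph{even} under $t\mapsto-t$ and has modulus $2(0)+2(\infty)$, then its value on a zero-cycle depends only on the degree and the norm of the cycle.
\item If it is \emph{odd} and has modulus $(0)+3(\infty)$, then its value depends only on the trace.
\end{itemize}
To see this one evaluates the section on the divisors of $r(t)r(-t)$ and $(r(t)/r(-t))^2$, where $r$ is an equation of the cycle. We apply this to the symbols $[c/t,t]$, $[c,t,t]$ and $[ct,t]$. On cycles of rational points it gives the defining relations of both right hand sides in Theorem \ref{thm1}. On arbitrary closed points it shows that symbols generate the left hand sides.

None of the results of \cite{RSY} is used, and neither are Milnor $K$-theory, conductors, Saito's theorem, or residues in positive characteristic. Beyond the basic formalism, we quote the transfers on differential forms, and the injectivity theorem of \cite{KSY1} together with Popescu's theorem, which serve to pass from fields to local rings. These are stated in \ref{para:inj} and \ref{para:forms}, and they are inputs of \cite{RSY} as well.
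\end{para}

\begin{para}
The outline of the proof of Theorem \ref{thm1} is still that of \cite{RSY}, which follows \cite{Hir} and \cite{IR}: map to forms by transfers, define an inverse by symbols, and treat separable extensions and those of degree $p$ in turn. Even polynomials already occur in the functions used in \cite{RSY} and \cite{HS}. Our contribution is to isolate the symmetry and to show that it does all the work. In the proof of Theorem \ref{thm2}(1), the use of coverings of degrees $n$ and $n+1$ is taken from \cite[Lemma 5.2]{RSY}. Other borrowed arguments are credited where they occur.
\end{para}

\section{Modulus conditions}

This section fixes notation and recalls standard facts.

\begin{para}\label{para:conv}
We write $\Sm$ for the category of smooth separated $k$-schemes of finite type, $\Cor$ for that of finite correspondences, and $\PST\supset\HI$ for the categories of presheaves with transfers and of $\A^1$-invariant ones. A \emph{field} is always finitely generated over $k$. A \emph{curve} over a field $K$ is regular, connected and projective. As $k$ is perfect, spectra of fields and open subsets of curves are limits of smooth $k$-schemes, and we evaluate presheaves on them by taking colimits.

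Let $F\in\PST$. For a finite surjective morphism $g$ we write $g_*$ for the action of the transposed graph $g^t$. For a finite field extension $L/K$ we write $\Tr_{L/K}$ instead; on $\G_a$ and $\G_m$ this is the usual trace and norm. A zero-cycle $E=\sum n_xx$ on an open subset $U$ of a curve $C/K$ is a correspondence from $\Spec K$ to $U$, and
\[E^*\alpha=\sum n_x\Tr_{K(x)/K}(\alpha(x))\in F(K),\qquad\alpha\in F(U).\]
Let $D=\sum m_xx$ be an effective divisor on $C$. For $f\in K(C)^\times$ we write $f\equiv1$ mod $D$ if $v_x(f-1)\ge m_x$ for all $x\in|D|$. We say that $\alpha\in F(C\setminus|D|)$ \emph{has modulus $D$} if $(\dv f)^*\alpha=0$ for all such $f$.

Only functions $f$ transcendental over $K$ matter here. The substitution $f=1-1/g$ identifies them with the finite $K$-morphisms $g:C\to\P^1_K$ satisfying $g^*(\infty)\ge D$. Restricting $\alpha$ to $g^{-1}(\A^1_K)$, we have
\begin{equation}\label{eq:fg}
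(\dv f)^*\alpha=(g_*\alpha)(1)-(g_*\alpha)(0).
\end{equation}
\end{para}

\begin{para}\label{para:MPST}
Let $\MCor$ be the category of proper modulus pairs $M=(\ol M,M^\infty)$, with interior $M^\circ=\ol M\setminus|M^\infty|\in\Sm$ and with tensor product
\[M\te N=(\ol M\times\ol N,\ M^\infty\times\ol N+\ol M\times N^\infty).\]
This product extends by colimits to the category $\MPST$ of additive presheaves on $\MCor$. With $\bcube=(\P^1,\infty)$ one sets
\[h_0^\bcube(F)(M)=\Coker(i_1^*-i_0^*:F(M\te\bcube)\to F(M)).\]
We abbreviate $h_0^\bcube(\Ztr(M))$ and $h_0(\Ztr(M))$ to $h_0^\bcube(M)$ and $h_0(M)$. We use the following formal properties from \cite{KSY2}.
\begin{enumerate}[label=(\alph*)]
\item\label{Fa} The functor $\omega_!:\MPST\to\PST$ is exact and monoidal, commutes with colimits, and sends $\Ztr(M)$ to $\Ztr(M^\circ)$ (\S1.3 there).
\item\label{Fb} $h_0^\bcube(F\te G)=h_0^\bcube(F\te h_0^\bcube(G))$ (Proposition 2.1.9).
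\item\label{Fc} $h_0(M)(X)$ is the quotient of $\Cor(X,M^\circ)$ by the elements $Z\circ i_1-Z\circ i_0$, where $Z$ is an admissible prime correspondence from $\A^1_X$ to $M^\circ$ (Lemma 2.2.2). Admissible means that the pullback of $\infty\in\P^1$ dominates that of $M^\infty$ on the normalized closure of $Z$ in $\P^1_X\times\ol M$.
\end{enumerate}
For $F\in\PST$, a section $a\in F(M^\circ)$ \emph{has modulus $M$} if $a:\Ztr(M^\circ)\to F$ factors through $h_0(M)$. If $F\in\HI$, this always holds. The category $\RSC$ of reciprocity presheaves consists of those $F$ in which every section has some modulus.
\begin{enumerate}[label=(\alph*),start=4]
\item\label{Fd} The functor $\omega_!$ maps the category $\CI$ of cube-invariant presheaves to $\RSC$, so $h_0$ takes values in $\RSC$. The right adjoint $F\mapsto\wt F$ of $\omega_!:\CI\to\RSC$ satisfies $\omega_!\wt F=F$, and $\wt F(M)$ is the group of sections with modulus $M$ (Proposition 2.3.7).
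\end{enumerate}
A \emph{test curve} for $M$ is a $k$-morphism $\varphi:C\to\ol M$, from a curve over some field, whose image meets $M^\circ$. The following lemma is a restatement of \ref{Fc}.
\end{para}

\begin{lem}\label{lem:test}
Let $F\in\PST$. If $a\in F(M^\circ)$ has modulus $M$, then $\varphi^*a$ has modulus $\varphi^*M^\infty$ for every test curve $\varphi$. The converse holds if $F(X)\to F(k(X))$ is injective for every connected $X\in\Sm$.
\end{lem}
\begin{proof}
Let $\varphi$ be a test curve, and let $g:C\to\P^1_K$ be finite with $g^*(\infty)\ge\varphi^*M^\infty$. Then $\varphi\circ g^t$ is a multiple of a prime correspondence $Z$ from $\A^1_K$ to $M^\circ$. This $Z$ is admissible, since $C$ is finite and surjective over its normalized closure. It spreads out to an admissible correspondence over a smooth model of $K$. So the first claim follows from \eqref{eq:fg} and \ref{para:MPST}\ref{Fc}.

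Conversely, an admissible prime correspondence from $\A^1_X$ to $M^\circ$ takes the form $\varphi\circ g^t$ over $K=k(X)$, with $C$ its normalized closure. By \eqref{eq:fg}, the corresponding relation in \ref{para:MPST}\ref{Fc} maps to zero in $F(K)$, and hence in $F(X)$.
\end{proof}

\begin{para}\label{para:inj}
Let $F\in\RSC$, and let $R$ be a local ring of a smooth $k$-scheme, with fraction field $K$. The injectivity theorem says that $F(R)\to F(K)$ is injective; see \cite[Theorem 6(1)]{KSY1} and \cite[Theorem 2(1)]{KSY2}. By Popescu's theorem \cite{Pop}, any regular local $k$-algebra is a filtered colimit of smooth $k$-algebras, and hence of such rings $R$. Presheaves are evaluated on it by the corresponding colimit. We deduce:
\begin{quote}
\emph{A morphism $F\to G$ in $\PST$, with $F\in\RSC$, which is injective on fields is injective on all regular local $k$-algebras.}
\end{quote}
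\end{para}

\section{Differential forms with modulus}

\begin{para}\label{para:forms}
The sheaves $\Omega^q=\Omega^q_{-/\Z}$ have transfers which extend the usual pullback, with $\Omega^0=\G_a$. For a finite surjective morphism $g$ in $\Sm$ they satisfy the projection formula
\[g_*(g^*\beta\wedge\eta)=\beta\wedge g_*\eta.\]
See \cite[Appendix A]{KSY1} and \cite[\S2]{CR}. We need nothing else about these transfers. Since $\Omega^q_X$ is locally free for $X\in\Sm$, the converse in Lemma \ref{lem:test} applies to $\Omega^q$.
\end{para}

\begin{para}\label{para:small}
Let $M\in\MCor$. We say that $a\in\cO(M^\circ)$ has \emph{small poles} on $M$ if for every test curve $\varphi$, with $\varphi^*M^\infty=\sum m_xx$, we have
\[v_x(\varphi^*a)>-m_x\quad\text{whenever }m_x>0.\]
The constant $1$ has small poles on any $M$, and the coordinate $t$ has small poles on $\G_a^M$. Note that $v_x(\varphi^*a)\ge0$ if $m_x=0$. Hence, if $a$ and $b$ have small poles on $M$ and $N$, then $ab$ has small poles on $M\te N$.

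The next proposition is a case of the known compatibility of traces with logarithmic poles; compare \cite[\S6]{RS}, \cite{KeM} and \cite[\S4]{Koi2}. We prove it from the projection formula, using K.~Saito's description of logarithmic forms \cite{SaK}.
\end{para}

\begin{prop}\label{prop:forms}
Let $a,b\in\cO(M^\circ)$ and $b_1,\ldots,b_q\in\cO(M^\circ)^\times$, where $q\ge0$.
\begin{enumerate}[label=(\arabic*)]
\item If $a$ has small poles on $M$, then $a\dlog b_1\cdots\dlog b_q$ has modulus $M$.
\item If $ab$ has small poles on $M$, then $a\,db$ has modulus $M$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $\eta$ be the pullback of the form to a test curve $\varphi:C\to\ol M$. Let $g:C\to\P^1_K$ be finite with $g^*(\infty)\ge\varphi^*M^\infty$. By Lemma \ref{lem:test} and \eqref{eq:fg}, it suffices to show that $g_*\eta\in\Omega^q(\A^1_K)$ lies in $\Omega^q_K$, where $q=1$ in case (2).

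In both cases $\eta$ is zero or equals $u\dlog w_1\cdots\dlog w_q$, where $w_j\in K(C)^\times$ and $u$ is the pullback of a function with small poles. Let $z=1/t$ be the parameter at $\infty\in\P^1_K$. At each point $x$ above $\infty$ we have $v_x(zu)>0$. A product of forms $\dlog w$ has at most a simple pole at $x$. Therefore
\[z\eta\quad\text{and}\quad dz\wedge\eta=z\dlog z\wedge\eta\]
are regular above $\infty$. By the projection formula, $z\,g_*\eta$ and $dz\wedge g_*\eta$ are regular at $\infty$. Write
\[g_*\eta=\sum_{i\ge0}t^i\beta_i+\sum_{i\ge0}t^idt\wedge\gamma_i,\qquad\beta_i\in\Omega^q_K,\quad\gamma_i\in\Omega^{q-1}_K.\]
As $zt^idt=-z^{-i-1}dz$, the first regularity forces $\gamma_i=0$ for all $i$. The second forces $\beta_i=0$ for $i>0$.
\end{proof}

The following is well known, cf.\ \cite[Theorem 1.1]{RY}. We include the argument because we use it before sheafification.

\begin{lem}\label{lem:lift}
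The coordinate $t$ induces isomorphisms $\omega_!\G_*^\#\iso\G_*$ in $\PST$, for $*\in\{a,m\}$.
\end{lem}
\begin{proof}
Put $M=\G_*^M$. The section $t\in\G_*(M^\circ)$ has modulus $M$, by Proposition \ref{prop:forms} if $*=a$ and by $\A^1$-invariance if $*=m$. So we get a map $h_0(M)\to\G_*$, which is clearly surjective on the degree zero part $\omega_!\G_*^\#$.

For connected $X$, an effective element of $\Cor(X,M^\circ)$ is the divisor of a monic polynomial in $\cO(X)[t]$, with invertible constant term if $*=m$. Its image in $\G_*(X)$ is the sum, resp.\ the product, of the roots. Suppose that $P$ and $Q$ have the same degree and the same image. Then $1-Q/P$ is regular near $X\times M^\infty$ and vanishes on this subscheme. The equation $(1-s)P+sQ=0$ defines a correspondence from $\A^1_X$, with coordinate $s$, which joins the two divisors. It is admissible, because near $M^\infty$ its equation reads $1/s=1-Q/P$. This proves injectivity.
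\end{proof}

\section{Tensors of additive and multiplicative groups}

In this section $\ch(k)\neq2$.

\subsection{Even and odd sections}

Let $K$ be a field, let $U=\Spec K[t,t^{-1}]$, and let $\iota$ be the involution $t\mapsto-t$. For $\alpha\in F(U)$, a field $L\supset K$ and $y\in L^\times=U(L)$, we write $\alpha(y)=y^*\alpha\in F(L)$.

\begin{lem}\label{lem:parity}
Let $F\in\PST$ be such that $2$ is invertible on $F(K)$, and let $\alpha\in F(U)$. Let $L/K$ be a finite extension and $y\in L^\times$.
\begin{enumerate}[label=(\arabic*)]
\item\label{even} Assume that $\iota^*\alpha=\alpha$ and that $\alpha$ has modulus $2(0)+2(\infty)$. Then $\alpha'(a)=\alpha(a)-\alpha(1)$ satisfies
\[\alpha'(ab)=\alpha'(a)+\alpha'(b)\quad(a,b\in K^\times),\qquad\Tr_{L/K}\alpha'(y)=\alpha'(\Nm_{L/K}y).\]
\item\label{odd} Assume that $\iota^*\alpha=-\alpha$ and that $\alpha$ has modulus $(0)+3(\infty)$. Then, with the convention $\alpha(0)=0$,
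\[\alpha(a+b)=\alpha(a)+\alpha(b)\quad(a,b\in K),\qquad\Tr_{L/K}\alpha(y)=\alpha(\Tr_{L/K}y).\]
\end{enumerate}
\end{lem}
\begin{proof}
A zero-cycle $E$ on $U$ is the divisor on $U$ of a quotient $r$ of monic polynomials with nonzero constant terms. Let $d$ be its degree. Let $\Tr E\in K$ and $\Nm E\in K^\times$ be the sum and the product of its geometric points, counted with multiplicities. Then
\[r(0)=(-1)^d\Nm E,\qquad r(t)=t^d\bigl(1-(\Tr E)\,t^{-1}+\lambda t^{-2}+\cdots\bigr)\ \text{ at }\infty,\]
for some $\lambda\in K$. The divisor $E_y$ of the characteristic polynomial of $y$ has degree $[L:K]$, trace $\Tr_{L/K}y$ and norm $\Nm_{L/K}y$, and $E_y^*\alpha=\Tr_{L/K}\alpha(y)$. So it suffices to prove that $E^*\alpha=0$ when $d=0$ and $\Nm E=1$ in case \ref{even}, and when $\Tr E=0$ in case \ref{odd}.

\ref{even} The function $f=r(t)r(-t)$ is even and takes the value $1$ at $0$ and at $\infty$. Hence $f\equiv1$ mod $2(0)+2(\infty)$, and
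\[0=(\dv f)^*\alpha=E^*(\alpha+\iota^*\alpha)=2E^*\alpha.\]

\ref{odd} By the expansion of $r$, the function $f=(r(t)/r(-t))^2$ satisfies $f\equiv1$ mod $(0)+3(\infty)$. Hence
\[0=(\dv f)^*\alpha=2E^*(\alpha-\iota^*\alpha)=4E^*\alpha.\qedhere\]
\end{proof}

\subsection{Symbols}

\begin{para}\label{para:cases}
We treat the two parts of Theorem \ref{thm1} together. Define groups $G_0,\ldots,G_n$, a sheaf with transfers $H$, and sections $\la a_0,\ldots,a_n\ra\in H(X)$ for $a_i\in G_i(X)$, in one of the following ways.
\begin{enumerate}
\item[(A)] $n=1$, $G_0=G_1=\G_a$, and
\[H=\Omega^0\oplus\Omega^1,\qquad\la a,b\ra=(ab,\,a\,db).\]
\item[(M)] $n\ge0$, $G_0=\G_a$, $G_1=\cdots=G_n=\G_m$, and
\[H=\Omega^n,\qquad\la a,b_1,\ldots,b_n\ra=a\dlog b_1\cdots\dlog b_n.\]
\end{enumerate}
In case (A), the rule $a\te b\mapsto\la a,b\ra$ is the standard isomorphism $(R\te_\Z R)/I_R^2\cong H(R)$. In both cases $H(R)$ is generated by the elements $\la a_0,\ldots,a_n\ra$ if $R$ is local, because $b$ or $1+b$ is a unit for each $b\in R$.

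Let $N_i\in\MCor$ and $a_i\in G_i(N_i^\circ)$. Suppose that $a_i$ has small poles on $N_i$ whenever $G_i=\G_a$. Then \ref{para:small} and Proposition \ref{prop:forms} show that
\begin{equation}\label{eq:mod}
\la a_0,\ldots,a_n\ra\in H(N_0^\circ\times\cdots\times N_n^\circ)\ \text{ has modulus }N_0\te\cdots\te N_n.
\end{equation}
\end{para}

\begin{para}\label{para:symbols}
Put
\[M=G_0^M\te\cdots\te G_n^M,\quad S=G_0\ten{\PST}\cdots\ten{\PST}G_n,\quad T=h_0(G_0^\#\te\cdots\te G_n^\#).\]
Let $t_0,\ldots,t_n$ be the coordinates on $M^\circ$. The neutral element $e_i\in G_i(k)$ gives a splitting $h_0^\bcube(G_i^M)=\Z\oplus G_i^\#$. By \ref{para:MPST}\ref{Fb}, $T$ is therefore the quotient of $h_0(M)$ by the images of the faces $t_i=e_i$. By \ref{para:MPST}\ref{Fa} and Lemma \ref{lem:lift}, the surjection from $\Ztr(M^\circ)$ factors as
\[\Ztr(M^\circ)\xrightarrow{\,t_0\boxtimes\cdots\boxtimes t_n\,}S\surj T.\]
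For $a_i\in G_i(X)$, let $[a_0,\ldots,a_n]\in T(X)$ be the class of the morphism $(a_0,\ldots,a_n):X\to M^\circ$. These symbols have the following properties.
\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} They are $\Z$-multilinear. If $L/K$ is finite, $y\in G_i(L)$, and all other entries are defined over $K$, then
\[\Tr_{L/K}[\ldots,y,\ldots]=[\ldots,y',\ldots],\]
where $y'$ is the trace of $y$ if $G_i=\G_a$ and its norm if $G_i=\G_m$. Both statements already hold in $S$.
\item\label{S2} $T(K)$ is generated by the elements $\Tr_{L/K}[a_0,\ldots,a_n]$, since it is a quotient of the group of zero-cycles on $M^\circ_K$.
\item\label{S3} The section $[t_0,\ldots,t_n]$ has modulus $M$.
\item\label{S4} $2$ is invertible on $T$. Indeed, the automorphism $t\mapsto t/2$ of $G_0^M$ acts compatibly on $S$ and $T$, and on $S$ it is inverse to $2$. In particular, a symbol is unchanged if the sign of a multiplicative entry is changed.
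\end{enumerate}
The section $\la t_0,\ldots,t_n\ra\in H(M^\circ)$ has modulus $M$ by \eqref{eq:mod}, and it vanishes on the faces $t_i=e_i$. It therefore defines a morphism in $\PST$
\begin{equation}\label{eq:rho}
\rho:T\to H,\qquad[a_0,\ldots,a_n]\mapsto\la a_0,\ldots,a_n\ra.
\end{equation}
\end{para}

\begin{para}\label{para:three}
Let $c\in K^\times$. Lemma \ref{lem:parity} applies to the following sections of $T$ over $U$, in which the dots stand for fixed elements of $K^\times$. The parity follows from \ref{S1} and \ref{S4}, and the modulus from \ref{S3} and Lemma \ref{lem:test}.
\[
\begin{array}{c|l|c|c}
\text{case}&\text{section}&\text{parity}&\text{modulus}\\ \hline
\text{(A)}&\alpha_1=[c/t,t]&\text{even}&2(0)+2(\infty)\\
\text{(M)}&\alpha_2=[c,\ldots,t,\ldots,t,\ldots]&\text{even}&2(0)+2(\infty)\\
\text{(M)}&\alpha_3=[ct,t,\ldots]&\text{odd}&(0)+3(\infty)
\end{array}
\]
\end{para}

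\begin{prop}\label{prop:sigma}
For every field $K$ there is a homomorphism
\[\sigma_K:H(K)\to T(K),\qquad\la a_0,\ldots,a_n\ra\mapsto[a_0,\ldots,a_n].\]
\end{prop}
\begin{proof}
\emph{Case} (A). The group $I_K^2$ is generated by the elements
\[(c\te1)(1\te a-a\te1)(1\te b-b\te1),\qquad a,b,c\in K^\times.\]
So we need $[c,ab]+[abc,1]=[bc,a]+[ac,b]$. This is Lemma \ref{lem:parity}\ref{even} for $\alpha_1$, with $abc$ in place of $c$.

\emph{Case} (M). We first recall the presentation of $\Omega^n_K$ from \cite[Lemma 4.2]{BK} and \cite[Lemma 4.1]{BE}. Let $V$ be the $K$-vector space $K\te_\Z K^\times$. The map $\delta(a)=a\te a$, with $\delta(0)=0$, satisfies the Leibniz rule. So it becomes a derivation modulo the subspace $W$ spanned by the elements $\delta(a+b)-\delta(a)-\delta(b)$. The induced map $\Omega^1_K\to V/W$ is inverse to $c\te b\mapsto c\dlog b$. Thus $\Omega^n_K$ is the quotient of $\bigwedge^n_KV=K\te_\Z\bigwedge^n_\Z K^\times$ by $W\wedge\bigwedge^{n-1}_KV$.

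We therefore need that $[c,\ldots,b,\ldots,b,\ldots]=0$ and that $[ca,a,\ldots]$ is additive in $a$. Lemma \ref{lem:parity}\ref{even} gives
\[2\alpha_2(b)=\alpha_2(b)+\alpha_2(b^{-1})=2\alpha_2(1)=0,\]
which proves the first assertion. The second is Lemma \ref{lem:parity}\ref{odd} for $\alpha_3$.
\end{proof}

\begin{prop}\label{prop:surj}
The map $\sigma_K$ is surjective.
\end{prop}
\begin{proof}
By \ref{S2}, it suffices to show that $\Tr_{L/K}$ maps the image of $\sigma_L$ into that of $\sigma_K$, for every finite extension $L/K$. By transitivity we may assume that $L/K$ is separable, or purely inseparable of degree $p$. Then $\Omega^n_L$ is generated as a group by the forms
\begin{equation}\label{eq:gens}
y\beta,\qquad\dlog y\wedge\gamma,\qquad dy\wedge\gamma\qquad(y\in L^\times,\ \beta\in\Omega^n_K,\ \gamma\in\Omega^{n-1}_K).
\end{equation}
Indeed, in the separable case the first kind suffices. If $L=K(x)$ with $x^p\in K$, we have to add the forms $x^i\dlog x\wedge\gamma$ with $0\le i<p$, and $x^i\dlog x=d(x^i/i)$ for $0<i<p$.

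Consequently the image of $\sigma_L$ is generated by the following symbols, where $y\in L^\times$, and where $b$, $c$ and the omitted entries lie in $K^\times$.
\[
\begin{array}{c|c|c|c}
&y\beta&\dlog y\wedge\gamma&dy\wedge\gamma\\ \hline
\text{(A)}&[y,b]&[c/y,y]=\alpha_1(y)&[c,y]\\
\text{(M)}&[y,\ldots]&[c,y,\ldots]&[cy,y,\ldots]=\alpha_3(y)
\end{array}
\]
In case (A) we use here that the elements $\la y,1\ra$ generate the summand $L$ of $H(L)$, and we apply \eqref{eq:gens} to the quotient $\Omega^1_L$.

The traces of $\alpha_1(y)$ and $\alpha_3(y)$ are combinations of symbols over $K$, by Lemma \ref{lem:parity}. In each of the other four symbols all entries but one lie in $K$, so \ref{S1} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
On a field $K$ we have $\rho\circ\sigma_K=\mathrm{id}$, and $\sigma_K$ is surjective. Hence $\rho$ is injective on fields, and so on $R$ by \ref{para:inj}. It is surjective on $R$, because $H(R)$ is generated by the elements $\la a_0,\ldots,a_n\ra$.
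\end{proof}

\section{Tensors of canonical lifts}

The only general fact needed for Theorem \ref{thm2} is the following formal one.

\begin{lem}\label{lem:univ}
Let $F_1,\ldots,F_n\in\RSC$. Then $h_0(\wt{F_1}\te\cdots\te\wt{F_n})$ is the largest quotient of $F_1\ten{\PST}\cdots\ten{\PST}F_n$ in which $a_1\boxtimes\cdots\boxtimes a_n$ has modulus $N_1\te\cdots\te N_n$, for all $N_i\in\MCor$ and all $a_i\in\wt{F_i}(N_i)$.
\end{lem}
\begin{proof}
Since $\te$ commutes with colimits, the tuples $(N_i,a_i)_i$ define a surjection
\[Q=\bigoplus\Ztr(N_1\te\cdots\te N_n)\surj G=\wt{F_1}\te\cdots\te\wt{F_n}.\]
By the formula for $h_0^\bcube$, the kernel of $Q\to h_0^\bcube(Q)$ maps onto the kernel of $G\to h_0^\bcube(G)$. Now apply $\omega_!$, and use \ref{para:MPST}\ref{Fa} and \ref{Fd}.
\end{proof}

\subsection{The case of homotopy invariant presheaves}

\begin{proof}[Proof of Theorem \ref{thm2}(1)]
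Put $F=h_0(\wt{F_1}\te\cdots\te\wt{F_n})$, with $n\ge1$. By definition, $F_1\ten{\HI}\cdots\ten{\HI}F_n$ is the quotient of $F_1\ten{\PST}\cdots\ten{\PST}F_n$ by the image of $i_1^*-i_0^*$. It is $\A^1$-invariant, so it is a quotient of $F$ by Lemma \ref{lem:univ}. By \ref{para:inj}, it remains to show that $\alpha(1)=\alpha(0)$ for every field $K$ and every $\alpha\in F(\A^1_K)$.

We claim that every such $\alpha$ has modulus $n(\infty)$. By additivity we may assume that $\alpha$ is the pullback of an exterior product along a prime correspondence. Normalizing the latter, we get a curve $C$, a finite map $g:C\to\P^1_K$ and sections $a_i\in F_i(g^{-1}(\A^1_K))$ such that $\alpha=g_*\beta$, where $\beta$ is the class of $a_1\te\cdots\te a_n$.

There are $N\in\MCor$ and a test curve $\varphi:C\to\ol N$ with $\varphi^*N^\infty=g^*(\infty)$, such that each $a_i$ comes from $F_i(N^\circ)$. To find them, spread out $C$, $g^*(\infty)$ and the $a_i$ to a smooth $k$-scheme, compactify it, and blow up the boundary and the closure of the divisor. Since $F_i\in\HI$, we have $F_i(N^\circ)=\wt{F_i}(N)$. Apply Lemmas \ref{lem:univ} and \ref{lem:test} to the test curve $(\varphi,\ldots,\varphi)$ for $N^{\te n}$. They show that $\beta$ has modulus $n\,g^*(\infty)$. As $(\dv f)^*\alpha=(\dv(f\circ g))^*\beta$, the claim follows.

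Now let $m\ge n$, and let $\pi:\A^1_K\to\A^1_K$ be the map $t\mapsto t^m$. The claim for $\pi^*\alpha$ gives
\[0=(\dv(1-t^{-m}))^*\pi^*\alpha=m\,(\alpha(1)-\alpha(0)).\]
Taking $m=n$ and $m=n+1$, we obtain $\alpha(1)=\alpha(0)$.
\end{proof}

\subsection{Additive factors in characteristic zero}

The next lemma is the classical computation of Rosenlicht and Serre \cite[Chapter III]{Ser}.

\begin{lem}\label{lem:char0}
Assume $\ch(k)=0$ and let $N\in\MCor$. Every $a\in\wt{\G_a}(N)$ has small poles on $N$.
\end{lem}
\begin{proof}
Let $\varphi:C\to\ol N$ be a test curve over $K$. By Lemma \ref{lem:test}, $u=\varphi^*a$ has modulus $D=\varphi^*N^\infty=\sum m_yy$. Suppose that $v_x(u)\le-m_x<0$ for some $x$. Choose $f\in K(C)^\times$ close to $1+1/u$ at $x$ and close to $1$ at the other points of $|D|$. If the approximation is good enough, then $f\equiv1$ mod $D$, and the residue theorem on the smooth curve $C/K$ gives
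\[0=(\dv f)^*u=\sum_{y\notin|D|}\Res_y(u\dlog f)=-\Res_x\bigl(u\dlog(1+1/u)\bigr).\]
But $-u\dlog(1+1/u)=\dlog(1+u)$ has residue $v_x(u)\,[K(x):K]\neq0$ at $x$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}(2) and (3)]
We use the notation of \ref{para:cases} and \ref{para:symbols}, and put $T'=h_0(\wt{G_0}\te\cdots\te\wt{G_n})$. By adjunction, Lemma \ref{lem:lift} gives maps $G_i^\#\to\wt{G_i}$. So the surjection $S\surj T'$ factors as $S\surj T\surj T'$.

Let $a_i\in\wt{G_i}(N_i)$. The composite $S\to T\xrightarrow{\rho}H$ sends $a_0\boxtimes\cdots\boxtimes a_n$ to $\la a_0,\ldots,a_n\ra$. This section has modulus $N_0\te\cdots\te N_n$, by Lemma \ref{lem:char0} and \eqref{eq:mod}. By Lemma \ref{lem:univ}, $\rho$ therefore factors as
\[T\surj T'\to H.\]
The composite is bijective on $R$ by the proof of Theorem \ref{thm1}, and hence so are both maps.
\end{proof}

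\end{document}
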